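\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\meas}{\mathcal M_+}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfI}{\mathsf I}
\newcommand{\He}{\mathsf{He}}
\newcommand{\W}{\mathsf W}
\newcommand{\HK}{{\mathsf H\!\!\mathsf K}}
\newcommand{\cA}{\mathcal A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the inf-convolution formula for HK]{A short proof of the infimal convolution formula\\ for the Hellinger--Kantorovich distance}
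\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of De Ponti, Sodini, and Tamanini that the Hellinger--Kantorovich distance is the metric infimal convolution of the Hellinger and Wasserstein distances. We represent alternating reaction and transport steps by chains of weighted points, and compare each chain with a polygonal line in the plane. The argument needs no compactness and no dynamical formulation. It applies to all complete and separable length spaces, and shows that the minimal energy in $N$ steps agrees with the squared Hellinger--Kantorovich distance up to a factor $1+6/N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\sfd)$ be a complete and separable metric space and let $\meas(X)$ be the set of finite non-negative Borel measures on $X$. The \emph{Wasserstein} (extended) \emph{distance} compares $\mu_0,\mu_1\in\meas(X)$ by moving mass:
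\begin{equation}\label{eq:W}
\W^2(\mu_0,\mu_1)\coloneqq\inf_{\gamma\in\Gamma(\mu_0,\mu_1)}\int_{X^2}\sfd^2\de\gamma,
\end{equation}
where $\Gamma(\mu_0,\mu_1)$ consists of the measures on $X^2$ with marginals $\mu_0,\mu_1$, and $\inf\emptyset=+\infty$. The \emph{Hellinger distance} compares them by creating and destroying mass in place:
\begin{equation}\label{eq:He}
\He^2(\mu_0,\mu_1)\coloneqq\int_X\Bigg(\sqrt{\frac{\mathrm d\mu_0}{\mathrm d\eta}}-\sqrt{\frac{\mathrm d\mu_1}{\mathrm d\eta}}\Bigg)^2\de\eta,
\end{equation}
an expression which does not depend on the choice of $\eta\in\meas(X)$ with $\mu_0,\mu_1\ll\eta$.

The \emph{Hellinger--Kantorovich distance} $\HK$ of \cite{LMS18,CPSV18,KMV16} allows both mechanisms at once; its definition is recalled in Section~\ref{sec:hk}. Liero, Mielke, and Savar\'e \cite[Remark 8.19]{LMS18} conjectured that it can be recovered by alternating them in many small steps. To state this precisely, call \emph{$N$-path} from $\mu_0$ to $\mu_1$ a family $P=(\sigma_0,\dots,\sigma_N;\nu_1,\dots,\nu_N)$ in $\meas(X)$ with $\sigma_0=\mu_0$ and $\sigma_N=\mu_1$, and set
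\begin{equation}\label{eq:energy}
\mathcal E_N(P)\coloneqq N\sum_{k=1}^N\Big(\He^2(\sigma_{k-1},\nu_k)+\W^2(\nu_k,\sigma_k)\Big),\qquad
\sfI_N(\mu_0,\mu_1)\coloneqq\inf_P\mathcal E_N(P),
\end{equation}
the infimum being over all such paths. The \emph{metric infimal convolution} of $\He$ and $\W$ is defined by
\begin{equation}\label{eq:infconv}
(\He\nabla\W)^2(\mu_0,\mu_1)\coloneqq\liminf_{N\to+\infty}\sfI_N(\mu_0,\mu_1).
\end{equation}
De Ponti, Sodini, and Tamanini \cite[Theorem 1.1]{DST25} settled the conjecture, proving that $\HK=\He\nabla\W$ whenever $X$ is complete, separable, and geodesic. Our purpose is to give a short proof of their theorem, which yields it in the following stronger form.

\begin{theorem}\label{thm:main}
Let $(X,\sfd)$ be a complete and separable length space, for instance a geodesic one. Then, for every $\mu_0,\mu_1\in\meas(X)$ and every integer $N\ge1$,
\begin{equation}\label{eq:main}
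\Big(1+\frac6N\Big)^{-1}\HK^2(\mu_0,\mu_1)\le\sfI_N(\mu_0,\mu_1)\le\Big(1+\frac6N\Big)\HK^2(\mu_0,\mu_1).
\end{equation}
In particular, the limit inferior in \eqref{eq:infconv} is a limit, and
\[
\HK(\mu_0,\mu_1)=(\He\nabla\W)(\mu_0,\mu_1).
\]
\end{theorem}

As in \cite{DST25}, we start from a computation on Dirac masses due to Gallou\"et and Monsaingeon \cite{GM17}. Passing from $r^2\delta_x$ to $s^2\delta_x$ by reaction, and then to $s^2\delta_{x'}$ by transport, costs
\[
(s-r)^2+s^2\theta^2,\qquad\theta=\sfd(x,x'),
\]
while $\HK^2(r^2\delta_x,s^2\delta_{x'})=r^2+s^2-2rs\cos\theta$ if $\theta\le\pi/2$. The two costs are close when $\theta$ is small, and the difficulty is to control the accumulated error along $N$ arbitrary steps.

In \cite{DST25}, which contains the only earlier proof we know of, this is done by passing to the limit towards the dynamical formulation of $\HK$ on the cone over $X$. The inequality $\He\nabla\W\le\HK$ is obtained there by lifting an $\HK$-geodesic and modifying the curves of the lift which come close to the vertex. The converse requires a reduction to compact spaces, several decompositions of the plans, a priori bounds for a discrete minimization problem, and a tightness argument on the space of curves.

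We work instead with a fixed $N$. In complex notation the two costs above are
\[
|s(1+\ii\theta)-r|^2\qquad\text{and}\qquad|se^{\ii\theta}-r|^2,
\]
and we observe that their square roots differ at most by a factor $1+\theta$, \emph{uniformly in $r$ and $s$}. Moreover, since $\HK$ only sees distances up to $\pi/2$, the angles of the $N$ steps can always be taken to have sum at most $\pi/2$. The total error is then bounded independently of $N$, and the vertex plays no special role. The two inequalities follow in this way.
\begin{enumerate}
\item $\He\nabla\W\le\HK$: we join each pair of weighted points in a plan for $\HK$ by a chain modelled on a planar segment cut into $N$ equal parts. Superposing these chains gives an $N$-path.
\item $\HK\le\He\nabla\W$: we write an arbitrary $N$-path as a superposition of chains, unfold each chain in the plane, and use the triangle inequality there.
\end{enumerate}

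The use of chains and of their discretized action is taken from \cite{DST25}. Unfolding a cone in the plane is a classical device, see \cite[Section 3.6]{BBI01} and, in connection with $\HK$, \cite[Section 8.1]{LMS18}. The new ingredient is the uniform comparison of Section~\ref{sec:action}, which replaces all the limiting arguments. Apart from the definitions, we only rely on standard measure theory.

\medskip
\noindent\textbf{\emph{Plan of the paper.}} \textbf{Section~\ref{sec:prel}} fixes the notation and recalls the definition of $\HK$. In \textbf{Section~\ref{sec:action}} we estimate the action of a single chain. The upper and the lower bound in \eqref{eq:main} are deduced in \textbf{Section~\ref{sec:upper}} and \textbf{Section~\ref{sec:lower}}, respectively.

\section{Preliminaries}\label{sec:prel}

Throughout the paper $(X,\sfd)$ is a complete and separable metric space and $N\ge1$ is an integer.

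\subsection{Metric spaces and measures}\label{sec:meas}
We say that $X$ is a \emph{length space} if the distance between any two points is the infimum of the lengths of the curves joining them. Parametrizing curves with constant speed, we see that for $x,x'\in X$ and $L>1$ there is then an $L$-Lipschitz curve $c:[0,\sfd(x,x')]\to X$ from $x$ to $x'$. In a geodesic space one can take $L=1$.

We write $T_\sharp\beta$ for the push-forward of a measure $\beta$ by a Borel map $T$, and $\beta|_F$ for its restriction to a Borel set $F$. We shall use the disintegration theorem \cite[Theorem 5.3.1]{AGS08}: if $Z$ is a Polish space, $\beta\in\meas(Z)$, and $T:Z\to X$ is Borel, then there is a Borel family $(\beta_x)_{x\in X}$ of probabilities on $Z$ such that $\beta=\int\beta_x\de(T_\sharp\beta)(x)$ and $\beta_x$ is concentrated on $T^{-1}(x)$ for $T_\sharp\beta$-a.e.~$x$. In particular, every $\gamma\in\Gamma(\nu,\sigma)$ can be written as $\gamma(\mathrm dx,\mathrm dx')=\nu(\mathrm dx)K_x(\mathrm dx')$, where $(K_x)_{x\in X}$ is a Borel family of probabilities on $X$.

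If $\nu=f^2\sigma+\nu^\perp$ is the Lebesgue decomposition of $\nu$ with respect to $\sigma$, with $f:X\to[0,+\infty)$ Borel, then \eqref{eq:He} with $\eta=\sigma+\nu^\perp$ reads
\begin{equation}\label{eq:Heleb}
\He^2(\sigma,\nu)=\int_X(f-1)^2\de\sigma+\nu^\perp(X).
\end{equation}

\subsection{The Hellinger--Kantorovich distance}\label{sec:hk}
Let $Y\coloneqq X\times[0,+\infty)$; a point $(x,r)\in Y$ stands for the measure $r^2\delta_x$. We call \emph{chain} an element $(y_0,\dots,y_n)$ of $Y^{n+1}$. We always write $y_k=(x_k,r_k)$, and use the same letters for the coordinate maps. The \emph{homogeneous marginals} of $\beta\in\meas(Y^{n+1})$ are
\[
\fh_k\beta\coloneqq(x_k)_\sharp(r_k^2\beta),\qquad k=0,\dots,n,
\]
and we set
\[
\fH_n(\mu_0,\mu_1)\coloneqq\big\{\beta\in\meas(Y^{n+1}):\ \fh_0\beta=\mu_0,\ \fh_n\beta=\mu_1\big\}.
\]
With
\begin{equation}\label{eq:D}
\sfD^2(y_0,y_1)\coloneqq r_0^2+r_1^2-2r_0r_1\cos\theta=|r_1e^{\ii\theta}-r_0|^2,\qquad\theta=\sfd(x_0,x_1)\wedge\frac\pi2,
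\end{equation}
the Hellinger--Kantorovich distance is defined by
\begin{equation}\label{eq:HK}
\HK^2(\mu_0,\mu_1)\coloneqq\inf_{\alpha\in\fH_1(\mu_0,\mu_1)}\int\sfD^2\de\alpha.
\end{equation}
This is the definition of \cite[Section 4.2.3]{DST25}, see also \cite[Section 7]{LMS18}. There it is written on the \emph{geometric cone}, obtained from $Y$ by collapsing $X\times\{0\}$ to a point. The infimum is the same, because the quotient map has a Borel right inverse, and neither $\sfD$ nor $\fh_k$ depends on the position of a point of zero radius.

\section{Estimates for the discretized action}\label{sec:action}

Following \cite{DST25}, we define the cost of one step and the \emph{discretized action} of a chain as
\[
\sfH(y_0,y_1)\coloneqq(r_1-r_0)^2+r_1^2\,\sfd^2(x_0,x_1),\qquad
\cA_N(y_0,\dots,y_N)\coloneqq N\sum_{k=1}^N\sfH(y_{k-1},y_k).
\]
Since we work on $Y$ and not on the cone, the case $r_0=0$ needs no separate definition, and both functions are continuous. In this section we compare $\cA_N$ with $\sfD^2$, starting from one step in the plane.

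\begin{lemma}\label{le:plane}
Let $r,s\ge0$ and $\theta\in[0,\pi/2]$, and set
\[
a\coloneqq|se^{\ii\theta}-r|,\qquad b\coloneqq\big((s-r)^2+s^2\theta^2\big)^{1/2}.
\]
Then $a\le(1+\theta)\,b$ and $b\le(1+\theta)\,a$.
\end{lemma}

\begin{proof}
We have $b=|s(1+\ii\theta)-r|$. Looking at imaginary parts, $a\ge s\sin\theta\ge s\theta/2$ and $b\ge s\theta$. Hence
\[
|a-b|\le s\,|e^{\ii\theta}-1-\ii\theta|\le\frac{s\theta^2}2\le\theta\,(a\wedge b).\qedhere
\]
\end{proof}

The errors will be summed by means of the following bound: if $\theta_1,\dots,\theta_N\ge0$ have sum $\theta\le\pi/2$, then
\begin{equation}\label{eq:sum}
\sum_{k=1}^N(1+\theta_k)^2\le N+2\theta+\theta^2\le N+6.
\end{equation}

\begin{proposition}\label{prop:chain}
The action $\cA_N$ has the following properties.
\begin{enumerate}
\item For every chain $(y_0,\dots,y_N)\in Y^{N+1}$,
\[
\sfD^2(y_0,y_N)\le\Big(1+\frac6N\Big)\cA_N(y_0,\dots,y_N).
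\]
\item If $X$ is a length space and $y_0,y_N\in Y$ satisfy $\sfd(x_0,x_N)\le\pi/2$, then
\[
\inf_{y_1,\dots,y_{N-1}\in Y}\cA_N(y_0,\dots,y_N)\le\Big(1+\frac6N\Big)\sfD^2(y_0,y_N).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases let $\theta\coloneqq\sfd(x_0,x_N)\wedge\pi/2$.

(1) Since $\theta\le\sum_k\sfd(x_{k-1},x_k)$, we can choose numbers $\theta_k\in[0,\sfd(x_{k-1},x_k)]$, $k=1,\dots,N$, with sum $\theta$. Set $z_0\coloneqq r_0$ and $z_k\coloneqq r_ke^{\ii(\theta_1+\dots+\theta_k)}$. By Lemma~\ref{le:plane},
\[
|z_k-z_{k-1}|=|r_ke^{\ii\theta_k}-r_{k-1}|\le(1+\theta_k)\,\sfH(y_{k-1},y_k)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:sum} now give
\[
\sfD^2(y_0,y_N)=|z_N-z_0|^2\le\Big(\sum_{k=1}^N|z_k-z_{k-1}|\Big)^2\le(N+6)\sum_{k=1}^N\sfH(y_{k-1},y_k).
\]

(2) Consider the equally spaced points
\[
z_k\coloneqq\Big(1-\frac kN\Big)r_0+\frac kN\,r_Ne^{\ii\theta},\qquad k=0,\dots,N,
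\]
so that $|z_k-z_{k-1}|=\sfD(y_0,y_N)/N$. We can write $z_k=r_ke^{\ii\varphi_k}$ with $r_k=|z_k|$ and
\[
0=\varphi_0\le\varphi_1\le\dots\le\varphi_N=\theta.
\]
Indeed, if $r_0r_N>0$, the segment from $z_0$ to $z_N$ avoids the origin and the argument is non-decreasing along it. If $r_0=0$ we take $\varphi_k=\theta$ for all $k\ge1$, and if $r_N=0<r_0$ we take $\varphi_k=0$ for all $k<N$.

Fix $L>1$ and an $L$-Lipschitz curve $c:[0,\theta]\to X$ from $x_0$ to $x_N$. Set $y_k\coloneqq(c(\varphi_k),r_k)$ and $\theta_k\coloneqq\varphi_k-\varphi_{k-1}$. By Lemma~\ref{le:plane},
\[
\sfH(y_{k-1},y_k)\le L^2\big((r_k-r_{k-1})^2+r_k^2\theta_k^2\big)\le L^2(1+\theta_k)^2\,|z_k-z_{k-1}|^2.
\]
Summing over $k$ and using \eqref{eq:sum}, we get $\cA_N(y_0,\dots,y_N)\le L^2(1+6/N)\,\sfD^2(y_0,y_N)$. It remains to let $L\downarrow1$.
\end{proof}

\section{\texorpdfstring{$\He\nabla\W\le\HK$}{The upper bound}}\label{sec:upper}

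In this section we integrate Proposition~\ref{prop:chain}(2). We first check that a measure on chains induces an $N$-path whose energy is at most the total action.

\begin{lemma}\label{le:project}
If $\mu_0,\mu_1\in\meas(X)$ and $\beta\in\fH_N(\mu_0,\mu_1)$, then $\sfI_N(\mu_0,\mu_1)\le\int\cA_N\de\beta$.
\end{lemma}

\begin{proof}
We may assume that the integral is finite. Then $r_0$ and all the differences $r_k-r_{k-1}$ belong to $L^2(\beta)$, so the measures
\[
\sigma_k\coloneqq(x_k)_\sharp(r_k^2\beta),\qquad\nu_k\coloneqq(x_{k-1})_\sharp(r_k^2\beta)
\]
are finite, and form an $N$-path from $\mu_0$ to $\mu_1$. The coupling $(x_{k-1},x_k)_\sharp(r_k^2\beta)$ shows that
\[
\W^2(\nu_k,\sigma_k)\le\int r_k^2\,\sfd^2(x_{k-1},x_k)\de\beta.
\]
Next, disintegrate $\beta=\int\beta_x\de\eta(x)$ with respect to $x_{k-1}$, where $\eta\coloneqq(x_{k-1})_\sharp\beta$. The densities of $\sigma_{k-1}$ and $\nu_k$ with respect to $\eta$ are $\|r_{k-1}\|_{L^2(\beta_x)}^2$ and $\|r_k\|_{L^2(\beta_x)}^2$. By the triangle inequality in $L^2(\beta_x)$,
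\[
\He^2(\sigma_{k-1},\nu_k)=\int_X\big(\|r_k\|_{L^2(\beta_x)}-\|r_{k-1}\|_{L^2(\beta_x)}\big)^2\de\eta(x)\le\int(r_k-r_{k-1})^2\de\beta.
\]
Adding the two estimates, summing over $k$, and multiplying by $N$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $(X,\sfd)$ be a complete and separable length space and let $\mu_0,\mu_1\in\meas(X)$. Then
\[
\sfI_N(\mu_0,\mu_1)\le\Big(1+\frac6N\Big)\HK^2(\mu_0,\mu_1).
\]
\end{theorem}

\begin{proof}
Let $\alpha\in\fH_1(\mu_0,\mu_1)$ and $F\coloneqq\{\sfd(x_0,x_1)>\pi/2\}\subset Y^2$. As in the proof of \cite[Theorem 4.5]{DST25}, we replace transport over long distances by destruction and creation of mass. Namely, we replace $\alpha$ by
\[
\alpha|_{F^c}+\big((x_0,r_0),(x_0,0)\big)_\sharp(\alpha|_F)+\big((x_1,0),(x_1,r_1)\big)_\sharp(\alpha|_F).
\]
This preserves the homogeneous marginals, and it preserves $\int\sfD^2\de\alpha$ because $\sfD^2=r_0^2+r_1^2$ on $F$. We can therefore assume that $\alpha(F)=0$.

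Fix $\eps>0$ and a dense sequence $(w_j)_{j\ge1}$ in $Y^{N-1}$ (a single point, if $N=1$). By Proposition~\ref{prop:chain}(2) and the continuity of $\cA_N$, for each $(y,y')\in F^c$ there is a least index $j=j(y,y')$ such that
\[
\cA_N(y,w_j,y')<\Big(1+\frac6N\Big)\sfD^2(y,y')+\eps.
\]
For fixed $j$ this condition is open in $(y,y')$, so the map $S(y,y')\coloneqq(y,w_{j(y,y')},y')$ is Borel on $F^c$. Applying Lemma~\ref{le:project} to $S_\sharp\alpha\in\fH_N(\mu_0,\mu_1)$, we obtain
\[
\sfI_N(\mu_0,\mu_1)\le\Big(1+\frac6N\Big)\int\sfD^2\de\alpha+\eps\,\alpha(Y^2).
\]
We conclude by letting $\eps\downarrow0$ and then taking the infimum over $\alpha$.
\end{proof}

\section{\texorpdfstring{$\HK\le\He\nabla\W$}{The lower bound}}\label{sec:lower}

In this section $X$ need not be a length space. In order to integrate Proposition~\ref{prop:chain}(1), we need a converse of Lemma~\ref{le:project}. In \cite{DST25} such a lifting comes from the one-step representation \cite[Proposition 5.2]{DST25} and the gluing lemma \cite[Lemma 7.11]{LMS18}. Here we construct it directly: a reaction step rescales the last radius of each chain and starts new chains from radius zero, and a transport step moves the last point.

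\begin{lemma}\label{le:lift}
Let $(\sigma_0,\dots,\sigma_N;\nu_1,\dots,\nu_N)$ be an $N$-path and let $\gamma_k\in\Gamma(\nu_k,\sigma_k)$ for $k=1,\dots,N$. Then for every $n=0,\dots,N$ there is $\beta_n\in\fH_n(\sigma_0,\sigma_n)$ such that
\begin{equation}\label{eq:lift}
\int\sfH(y_{k-1},y_k)\de\beta_n=\He^2(\sigma_{k-1},\nu_k)+\int_{X^2}\sfd^2\de\gamma_k\qquad\text{for }1\le k\le n.
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction, starting from $\beta_0\coloneqq\sigma_0\otimes\delta_1$. Suppose that $\beta_{n-1}$ has been constructed.

\medskip
\noindent\textbf{1st step} (reaction). Let $\nu_n=f^2\sigma_{n-1}+\nu^\perp$ be the Lebesgue decomposition. On $Y^n\times[0,+\infty)$, with coordinates $(y_0,\dots,y_{n-1},r_n)$, define the finite measure $\lambda\coloneqq R_\sharp\beta_{n-1}+B_\sharp\nu^\perp$, where
\[
R(y_0,\dots,y_{n-1})\coloneqq\big(y_0,\dots,y_{n-1},f(x_{n-1})\,r_{n-1}\big),\qquad
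B(x)\coloneqq\big((x,0),\dots,(x,0),1\big).
\]
Since $\fh_{n-1}\beta_{n-1}=\sigma_{n-1}$, we have, using also \eqref{eq:Heleb},
\begin{gather}
(x_{n-1})_\sharp(r_n^2\lambda)=f^2\sigma_{n-1}+\nu^\perp=\nu_n,\label{eq:react1}\\
\int(r_n-r_{n-1})^2\de\lambda=\int_X(f-1)^2\de\sigma_{n-1}+\nu^\perp(X)=\He^2(\sigma_{n-1},\nu_n).\label{eq:react2}
\end{gather}

\medskip
\noindent\textbf{2nd step} (transport). Write $\gamma_n(\mathrm dx,\mathrm dx')=\nu_n(\mathrm dx)K_x(\mathrm dx')$ as in Section~\ref{sec:meas}, and define $\beta_n\in\meas(Y^{n+1})$ by
\[
\beta_n\coloneqq\lambda(\mathrm dy_0,\dots,\mathrm dy_{n-1},\mathrm dr_n)\,K_{x_{n-1}}(\mathrm dx_n).
\]
By \eqref{eq:react1}, $(x_{n-1},x_n)_\sharp(r_n^2\beta_n)=\gamma_n$. This gives $\fh_n\beta_n=\sigma_n$ and, together with \eqref{eq:react2}, identity \eqref{eq:lift} for $k=n$.

Finally, the marginal of $\beta_n$ in the variables $(y_0,\dots,y_{n-1})$ is the sum of $\beta_{n-1}$ and a measure concentrated on $\{r_0=\dots=r_{n-1}=0\}$. The latter contributes neither to $\fh_0\beta_n$ nor to the integrals in \eqref{eq:lift} with $k<n$, so the remaining properties are inherited from $\beta_{n-1}$.
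\end{proof}

\begin{theorem}\label{thm:lower}
Let $(X,\sfd)$ be a complete and separable metric space and let $\mu_0,\mu_1\in\meas(X)$. Then
\[
\HK^2(\mu_0,\mu_1)\le\Big(1+\frac6N\Big)\sfI_N(\mu_0,\mu_1).
\]
\end{theorem}

\begin{proof}
Take an $N$-path from $\mu_0$ to $\mu_1$ with finite energy, couplings $\gamma_k\in\Gamma(\nu_k,\sigma_k)$, and $\beta_N$ as in Lemma~\ref{le:lift}. Then $(y_0,y_N)_\sharp\beta_N\in\fH_1(\mu_0,\mu_1)$, and Proposition~\ref{prop:chain}(1) yields
\begin{align*}
\HK^2(\mu_0,\mu_1)&\le\int\sfD^2(y_0,y_N)\de\beta_N\le\Big(1+\frac6N\Big)\int\cA_N\de\beta_N\\
&=\Big(1+\frac6N\Big)N\sum_{k=1}^N\Big(\He^2(\sigma_{k-1},\nu_k)+\int_{X^2}\sfd^2\de\gamma_k\Big).
\end{align*}
We take the infimum over the couplings and then over the paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:upper} and~\ref{thm:lower} give \eqref{eq:main}, and the last assertion follows by letting $N\to+\infty$.
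\end{proof}

\begin{thebibliography}{9}

\bibitem{AGS08}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\newblock \emph{Gradient flows in metric spaces and in the space of probability measures}.
\newblock Lectures in Mathematics ETH Z\"urich. Birkh\"auser, Basel, second edition, 2008.

\bibitem{BBI01}
D.~Burago, Y.~Burago, and S.~Ivanov.
\newblock \emph{A course in metric geometry}, volume~33 of Graduate Studies in Mathematics.
\newblock American Mathematical Society, Providence, RI, 2001.

\bibitem{CPSV18}
L.~Chizat, G.~Peyr\'e, B.~Schmitzer, and F.-X. Vialard.
\newblock Unbalanced optimal transport: dynamic and Kantorovich formulations.
\newblock \emph{J. Funct. Anal.}, 274(11):3090--3123, 2018.

\bibitem{DST25}
N.~De~Ponti, G.~E. Sodini, and L.~Tamanini.
\newblock The infimal convolution structure of the Hellinger--Kantorovich distance.
\newblock arXiv:2503.12939, 2025.

\bibitem{GM17}
T.~O. Gallou\"et and L.~Monsaingeon.
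\newblock A JKO splitting scheme for Kantorovich--Fisher--Rao gradient flows.
\newblock \emph{SIAM J. Math. Anal.}, 49(2):1100--1130, 2017.

\bibitem{KMV16}
S.~Kondratyev, L.~Monsaingeon, and D.~Vorotnikov.
\newblock A new optimal transport distance on the space of finite Radon measures.
\newblock \emph{Adv. Differential Equations}, 21(11--12):1117--1164, 2016.

\bibitem{LMS18}
M.~Liero, A.~Mielke, and G.~Savar\'e.
\newblock Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures.
\newblock \emph{Invent. Math.}, 211(3):969--1117, 2018.

\end{thebibliography}

\end{document}
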